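\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\SL}{SL}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A short proof of the Wang--Yang congruences]
{A short proof of the Wang--Yang congruences for quotients of Eisenstein series and the Dedekind eta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yang reduced the study of rank and crank moments of partitions to that of the Fourier coefficients $e_{2r}(n)$ of $E_{2r}(\tau)/\eta(\tau)$. Their main theorem says that $\ell^{2(r-1)m}$ divides $e_{2r}\big((\ell^{2m}n+1)/24\big)$ for $r\in\{2,3,4,5,7\}$ and all primes $\ell\geq5$. We prove it by one induction of a few lines, in which the only Hecke operator is $T_{\ell^2}$. With a little more work, and with no modular equations, we recover their infinite families of congruences for $e_4(n)$ and $e_6(n)$ modulo powers of $5$, $7$, $11$ and $13$. We then deduce the congruences for the fourth and sixth moments, three of which require a smaller exponent than was first stated.
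\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$, so that
\[
\sum_{n=0}^\infty p(n)q^n=\frac1{(q;q)_\infty},\qquad (a;q)_\infty:=\prod_{n=0}^\infty(1-aq^n).
\]
For a prime $\ell\geq5$ and $k\geq1$, let $\delta_{\ell,k}$ be the least positive solution of $24\delta\equiv1\pmod{\ell^k}$. Ramanujan's congruences, in the form proved by Watson \cite{Watson} and Atkin \cite{Atkin}, are
\begin{equation}\label{Ram}
\begin{aligned}
p(\ell^kn+\delta_{\ell,k})&\equiv0\pmod{\ell^k},\qquad \ell\in\{5,11\},\\
p(7^kn+\delta_{7,k})&\equiv0\pmod{7^{\lfloor k/2\rfloor+1}}.
\end{aligned}
\end{equation}

The cases $k=1$ are accounted for by Dyson's rank \cite{Dyson} and by the crank of Andrews and Garvan \cite{AnG}. Write $N(m,n)$ and $M(m,n)$ for the numbers of partitions of $n$ having rank $m$ and crank $m$. In 2003, Atkin and Garvan \cite{AtG} introduced the moments
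\[
N_j(n):=\sum_m m^jN(m,n),\qquad M_j(n):=\sum_m m^jM(m,n).
\]
Andrews \cite{An07} and Garvan \cite{Ga11} later considered the symmetrized moments
\[
\eta_{2j}(n):=\sum_m\binom{m+j-1}{2j}N(m,n),\qquad
\mu_{2j}(n):=\sum_m\binom{m+j-1}{2j}M(m,n).
\]
The difference $\spt_j(n):=\mu_{2j}(n)-\eta_{2j}(n)$ is Garvan's higher order $\spt$-function, and $\spt_1(n)$ is Andrews' smallest parts function $\spt(n)$ \cite{An08}.

In 2019, Wang and Yang \cite{WY} found analogues of \eqref{Ram} for these functions. Put $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}(q;q)_\infty$, let $E_{2r}(\tau)$ be the Eisenstein series of weight $2r$ on $\SL(2,\Z)$ with constant term $1$, and write
\[
\frac{E_{2r}(\tau)}{\eta(\tau)}=\sum_{n=0}^\infty e_{2r}(n)q^{n-1/24}.
\]
We set $e_{2r}(x)=0$ unless $x$ is a nonnegative integer. Wang and Yang expressed the moments of low order through $p(n)$, $N_2(n)$ and the $e_{2r}(n)$. Their main theorem \cite[Theorem 1.1]{WY} is the congruence
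\begin{equation}\label{main-intro}
e_{2r}\left(\frac{\ell^{2m}n+1}{24}\right)\equiv0\pmod{\ell^{2(r-1)m}},\qquad r\in\{2,3,4,5,7\},
\end{equation}
for all primes $\ell\geq5$, all $m\geq1$ and all integers $n$.

Their proof adapts a method of Ahlgren, Bringmann and Lovejoy \cite{ABL}. It estimates the coefficients in an expansion of the Hecke operator $T_{\ell^{2m}}$, descends from level $576$ to level $1$, applies Sturm's theorem in weight $2r+(\ell^{2m}-1)/2$, and then inverts the expansion. In 2024, Williams \cite{Williams} strengthened \eqref{main-intro} and gave the shortest earlier proof that we know, modelled on work of Ahlgren \cite{Ahlgren}. A first induction identifies the image of $E_{2r}/\eta$ under $T_{\ell^{2m}}-\leg3\ell\ell^{2r-2}T_{\ell^{2m-2}}$ in a canonical basis. A second turns this into a recurrence between coefficients, and iterating the recurrence gives \eqref{main-intro}. Recently W.~Wang \cite{WWang} used the same differences of Hecke operators to treat eta-quotient multipliers of higher level. In the Kohnen plus space, Pa\c{s}ol and Zudilin \cite[Lemma 2]{PZ}, following Bringmann, Guerzhoy and Kane, proved a related divisibility for the powers of $T_{\ell^2}$ by multiplying these powers out.

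Our aim is to give a simpler proof of \eqref{main-intro} (see Theorem \ref{thm-main}). We start from the two standard facts that Williams also uses: the relevant space is stable under $T_{\ell^2}$, and a form in it is integral as soon as its principal part is. Put $s=\ell^{2r-2}$ and split
\[
T_{\ell^2}=U+sX,
\]
where $U$ extracts the coefficients whose index is divisible by $\ell^2$. The operator $U$ does not preserve our space, but it does preserve the set of series $g+Xh$ with $g$ and $h$ integral forms. Moreover, it gains a factor $s$ on this set whenever the result has no pole. Since the first application of $U$ already removes the pole of $E_{2r}/\eta$, we gain a factor $s$ at every step, which is \eqref{main-intro}. We need no formula for $T_{\ell^{2m}}$ or for the powers of $T_{\ell^2}$, and we never have to find out what $g$ and $h$ are.

Section \ref{sec-main} contains this proof, followed by some supplementary congruences. In Section \ref{sec-small} we use them to obtain the families for $e_4(n)$ and $e_6(n)$ modulo powers of $5$, $7$, $11$ and $13$. In \cite{WY} these are proved one prime at a time, from explicit generating functions built on modular equations and on Atkin's basis for level $11$. We neither use nor rederive those generating functions. Section \ref{sec-moments} treats the moments. The Appendix verifies the stability under $T_{\ell^2}$ directly, so that our proof of \eqref{main-intro} depends only on textbook material.

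\section{$\ell$-adic divisibility of $e_{2r}(n)$}\label{sec-main}

In this section $r\in\{2,3,4,5,7\}$, $\ell\geq5$ is a prime, and
\[
s:=\ell^{2r-2}.
\]
For these $r$, the series $E_{2r}$ has integer coefficients and $\SL(2,\Z)$ has no nonzero cusp form of weight $2r$.

\subsection{Modular forms and the operator $T_{\ell^2}$}

Let $\V$ be the space of functions $g$ such that $\eta g$ is a weakly holomorphic modular form of weight $2r$ on $\SL(2,\Z)$. Each $g\in\V$ has an expansion
\begin{equation}\label{series}
g=\sum_{n\gg-\infty}\alpha(n)q^{n/24},\qquad \alpha(n)=0\ \text{ unless }n\in-1+24\Z.
\end{equation}
The \emph{principal part} of such a series is the sum of its terms with $n<0$. Let $\Lambda$ be the set of $g\in\V$ with integer coefficients. It contains
\[
f:=\frac{E_{2r}}{\eta}=\sum_{n\geq-1}a(n)q^{n/24},\qquad a(n)=e_{2r}\left(\frac{n+1}{24}\right).
\]

\begin{lemma}\label{lem-pp}
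Every element of $q^{-1/24}\Z[q^{-1}]$ is the principal part of exactly one $g\in\V$, and this $g$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
Let $j=q^{-1}+744+\cdots$ be the modular invariant. The forms $j^if=q^{-i-1/24}+\cdots$ with $i\geq0$ lie in $\Lambda$, and an integer combination of them has the prescribed principal part. If $g_1,g_2\in\V$ have the same principal part, then $\eta(g_1-g_2)$ is a cusp form of weight $2r$, hence zero.
\end{proof}

Since $\ell^2\equiv1\pmod{24}$, we can define two operators on series of the shape \eqref{series} by
\[
Ug:=\sum_n\alpha(\ell^2n)q^{n/24},\qquad
Xg:=\sum_n\left(\leg{-3n}{\ell}\alpha(n)+\ell s\,\alpha(n/\ell^2)\right)q^{n/24}.
\]
Both preserve integrality. The Legendre symbol vanishes at multiples of $\ell$, so
\begin{equation}\label{UX}
UXg=\ell s\,g.
\end{equation}

\begin{lemma}\label{lem-T}
The operator $T:=U+sX$ maps $\V$ to itself.
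\end{lemma}

Indeed, $T$ is the usual Hecke operator $T_{\ell^2}$ in weight $2r-\frac12$; see \cite[Proposition 11]{Yang} or \cite[Section 2]{Williams}. A direct proof is included in the Appendix.

\subsection{The main congruence}

\begin{theorem}[Wang and Yang]\label{thm-main}
Let $r\in\{2,3,4,5,7\}$ and let $\ell\geq5$ be a prime. Then for all $m\geq0$ and $n\in\Z$,
\[
e_{2r}\left(\frac{\ell^{2m}n+1}{24}\right)\equiv0\pmod{\ell^{2(r-1)m}}.
\]
\end{theorem}

\begin{proof}
We must show that $s^{-m}U^mf$ has integer coefficients. We prove by induction on $m$ the stronger statement that
\begin{equation}\label{claim}
s^{-m}U^mf=g+Xh\qquad\text{for some }g,h\in\Lambda.
\end{equation}
For $m=0$ take $g=f$ and $h=0$. Given \eqref{claim}, apply $s^{-1}U$ to both sides. By $U=T-sX$ and \eqref{UX},
\[
s^{-m-1}U^{m+1}f=g'-Xg,\qquad\text{where }g':=s^{-1}Tg+\ell h,
\]
and $g'\in\V$ by Lemma \ref{lem-T}. The left side has zero principal part, because $a(\ell^{2m+2}n)=0$ for $n<0$. Thus $g'$ has the same principal part as $Xg$, which is integral. Lemma \ref{lem-pp} gives $g'\in\Lambda$, so \eqref{claim} holds for $m+1$ with the pair $(g',-g)$.
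\end{proof}

\begin{rem}
Unwinding the induction shows that the form $g$ at step $m$ is $s^{-m}T_{\ell^{2m}}f$. Its integrality is the central step in \cite{WY}, where it is obtained by first estimating the principal part. In \eqref{claim} the previous step supplies that principal part. Note also that the proof applies unchanged to any $f\in\Lambda$ for which $Uf$ has zero principal part.
\end{rem}

\subsection{Supplementary congruences}

The next result is needed only for the odd powers of $\ell$ in Section \ref{sec-small}. It is due to Wang and Yang \cite[Theorem 2.8]{WY} for $m\leq2$, and in general to Williams \cite{Williams}, who also corrected a misprint in the hypothesis of (2). The proof uses the same basis forms as \cite{Williams}, but \eqref{UX} again replaces the operators $T_{\ell^{2m}}$.

\begin{theorem}\label{thm-supp}
Put $\epsilon=\leg3\ell$ and $t=\ell s^2=\ell^{4r-3}$, and let $m\geq1$.

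$\mathrm{(1)}$ If $\leg{-n}\ell=1$, then $a(\ell^{2m}n)\equiv0\pmod{t^m}$.

$\mathrm{(2)}$ If $\ell\mid n$, then $a(\ell^{2m}n)\equiv\epsilon s\,a(\ell^{2m-2}n)\pmod{t^m}$.
\end{theorem}

\begin{proof}
For $i\geq0$, let $f_i=\sum a_i(n)q^{n/24}\in\Lambda$ be the form with principal part $q^{-\ell^{2i}/24}$. Thus $f_0=f$. Put $f_{-1}=\epsilon sf$. Comparing principal parts gives $Tf_i=f_{i-1}+tf_{i+1}$ for $i\geq0$, that is,
\[
D_i:=Uf_i-f_{i-1}=tf_{i+1}-sXf_i.
\]
By \eqref{UX}, $UD_i=t(Uf_{i+1}-f_i)=tD_{i+1}$. Hence $U^{m-1}D_0=t^{m-1}D_{m-1}$, which reads
\begin{equation}\label{tele}
U^mf-\epsilon s\,U^{m-1}f=t^mf_m-t^{m-1}sXf_{m-1}.
\end{equation}
If $\ell\mid n$, the coefficient of $q^{n/24}$ in $sXf_{m-1}$ is $t\,a_{m-1}(n/\ell^2)$, and (2) follows. If $\leg{-n}\ell=1$, this coefficient is $\epsilon s\,a_{m-1}(n)$. Then \eqref{tele} says that $b_m:=a(\ell^{2m}n)-t^ma_m(n)$ satisfies $b_m=\epsilon s\,b_{m-1}$. As $b_0=0$, all the $b_m$ vanish, and (1) follows.
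\end{proof}

\section{Congruences for $e_4(\ell^kn+\delta_{\ell,k})$ and $e_6(\ell^kn+\delta_{\ell,k})$}\label{sec-small}

We write $\pi_\ell$ for the $\ell$-adic order. Theorem \ref{thm-main} covers even $k$, and Theorem \ref{thm-supp} will reduce odd $k$ to $k=1$. For $k=1$ we use the classical device of multiplying by a power of $\Delta=\eta^{24}$.

\begin{lemma}\label{lem-base}
For $n\geq0$ we have $e_4(\ell n+\delta_{\ell,1})\equiv0\pmod\ell$ when $\ell\in\{5,7,11\}$, and
\[
e_6(5n+4)\equiv0\pmod{25},\qquad e_6(7n+5)\equiv0\pmod7.
\]
\end{lemma}

\begin{proof}
Let $d=(\ell^2-1)/24$, so that $-d\equiv\delta_{\ell,1}\pmod\ell$. Then $G=E_{2r}\Delta^d$ is a cusp form of weight $w=2r+12d$. Let $U_\ell$ send $\sum\beta(n)q^n$ to $\sum\beta(\ell n)q^n$. From $(q;q)_\infty^{\ell^2}\equiv(q^\ell;q^\ell)_\infty^\ell\pmod{\ell^2}$ we get
\[
U_\ell G\equiv(q;q)_\infty^\ell\sum_ne_{2r}(\ell n-d)q^n\pmod{\ell^2}.
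\]
So it is enough to prove the corresponding congruences for $U_\ell G$.

By a lemma of Serre \cite[\S2.2, Lemme 2]{Serre}, if $G$ is any modular form of level $1$ and weight $w$ with integer coefficients, then $U_\ell G$ is congruent modulo $\ell$ to a modular form of level $1$ and some weight $w'$ with
\[
w'\equiv w\pmod{\ell-1},\qquad w'\leq\ell+\frac{w-1}{\ell}.
\]
For $(\ell,2r)=(5,4),(7,4),(7,6)$ this forces $w'<12$, and for $(11,4)$ it forces $w'\in\{4,14\}$. In these weights a nonzero form is a multiple of one series in $1+q\Z[[q]]$. Since $U_\ell G$ has no constant term, it vanishes modulo $\ell$.

For $(\ell,2r)=(5,6)$, the form
\[
G=E_6\Delta=q-528q^2-4284q^3+147712q^4-1025850q^5+\cdots
\]
spans the cusp forms of weight $18$, so it is a Hecke eigenform. Hence $U_5G=-1025850\,G-5^{17}G(5\tau)\equiv0\pmod{25}$.
\end{proof}

\begin{theorem}\label{thm-e}
Let $\ell\geq5$ be a prime, $k\geq1$, and $n\equiv\delta_{\ell,k}\pmod{\ell^k}$. Then
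\begin{equation}\label{e-all}
\pi_\ell(e_4(n))\geq2\lfloor k/2\rfloor,\qquad \pi_\ell(e_6(n))\geq4\lfloor k/2\rfloor.
\end{equation}
Moreover, $\pi_\ell(e_4(n))\geq k$ for $\ell\in\{5,7,11\}$, and $\pi_\ell(e_6(n))$ is at least $2k$ for $\ell=5$ and at least $2k-1$ for $\ell=7$.
\end{theorem}

\begin{proof}
Theorem \ref{thm-main} gives \eqref{e-all}, and with it all the assertions for even $k$. Let $k=2m+1$ and $24n-1=\ell^{2m}N$, so that $\ell\mid N$. Since $s^{i+1}\mid t^i$ for $i\geq1$, repeated use of Theorem \ref{thm-supp}(2) yields
\[
e_{2r}(n)=a(\ell^{2m}N)\equiv(\epsilon s)^ma(N)\pmod{s^{m+1}}.
\]
Here $s=\ell^2$ for $e_4$ and $s=\ell^4$ for $e_6$. It remains to apply Lemma \ref{lem-base} to $a(N)$.
\end{proof}

The families in \cite{WY} for $e_4(n)$ at $13$, and for $e_6(n)$ at $7$, $11$ and $13$, are stated for even $k$ and are contained in \eqref{e-all}.

\section{Rank and crank moments}\label{sec-moments}

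We pass from $e_{2r}(n)$ to the moments along the lines of \cite[Section 8]{WY}, with the same outside input. Besides \eqref{Ram}, we use Andrews' identity $N_2(n)=2np(n)-2\spt(n)$ \cite{An08} and Garvan's congruences \cite{Ga12}
\begin{equation}\label{spt}
\spt(\ell^kn+\delta_{\ell,k})\equiv0\pmod{\ell^{\lceil k/2\rceil}},\qquad\ell\in\{5,7\}.
\end{equation}
From now on we often omit the argument $n$.

\subsection{Representations of the fourth and sixth moments}

The crank generating function is $(q;q)_\infty/\big((zq;q)_\infty(q/z;q)_\infty\big)$, with the usual convention at $n=1$ \cite{AnG}. Putting $z=e^x$ and taking logarithms, we can write it as
\[
\frac1{(q;q)_\infty}\exp\left(\sum_{i\geq1}\kappa_{2i}\frac{x^{2i}}{(2i)!}\right),\qquad
\kappa_{2i}=2\sum_{n\geq1}\sum_{d\mid n}d^{2i-1}q^n.
\]
Here $\kappa_2=(1-E_2)/12$, $\kappa_4=(E_4-1)/120$ and $\kappa_6=(1-E_6)/252$. If $[G]$ denotes the coefficient of $q^n$ in $G/(q;q)_\infty$, then
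\[
M_2=[\kappa_2],\qquad M_4=[\kappa_4+3\kappa_2^2],\qquad M_6=[\kappa_6+15\kappa_2\kappa_4+15\kappa_2^3].
\]
Let $\Theta=q\frac d{dq}$ and $\nu=24n-1$. Since $24\Theta\eta=E_2\eta$, we have $\nu[G]=[24\Theta G-E_2G]$. Take $G=1,E_2,E_4,E_2^2$ and use Ramanujan's identities $12\Theta E_2=E_2^2-E_4$ and $3\Theta E_4=E_2E_4-E_6$. This gives
\begin{gather*}
[E_2]=-\nu p,\qquad [E_2^2]=2e_4-\nu^2p,\\
7[E_2E_4]=\nu e_4+8e_6,\qquad 3[E_2^3]=\nu[E_2^2]+4[E_2E_4].
\end{gather*}
Substituting, we obtain $M_2=2np$ and the formulas of Wang and Yang,
\begin{align}
M_4&=\tfrac1{20}e_4+\left(-\tfrac1{20}+2n-12n^2\right)p,\label{M4}\\
M_6&=-\tfrac{11}{378}e_6+\tfrac{1-3n}{14}e_4+\left(-\tfrac8{189}+\tfrac{11}6n-20n^2+40n^3\right)p.\label{M6}
\end{align}
For the ranks we quote two relations of Atkin and Garvan \cite[Section 5]{AtG}:
\begin{align}
N_4&=-\tfrac23(3n+1)M_2+\tfrac83M_4+(1-12n)N_2,\label{N4}\\
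N_6&=\tfrac2{33}(324n^2+69n-10)M_2+\tfrac{20}{33}(4-45n)M_4+\tfrac{18}{11}M_6\label{N6}\\
&\qquad+(108n^2-24n+1)N_2.\nonumber
\end{align}
Finally, the odd moments vanish, so the definitions give
\begin{equation}\label{sym}
\begin{aligned}
24\mu_4&=M_4-M_2,&\qquad720\mu_6&=M_6-5M_4+4M_2,\\
24\eta_4&=N_4-N_2,&720\eta_6&=N_6-5N_4+4N_2.
\end{aligned}
\end{equation}

\subsection{Congruences for the fourth and sixth moments}

\begin{theorem}\label{thm-moments}
Let $k\geq1$, $u=\lfloor k/2\rfloor$ and $v=\lceil k/2\rceil$. At every positive $n\equiv\delta_{\ell,k}\pmod{\ell^k}$, each function below has $\ell$-adic order at least the corresponding entry (no claim is made at a blank entry).
\[
\begin{array}{c|cccccccc}
\ell&M_4,\ \mu_4&M_6&\mu_6&N_4,\ \eta_4&N_6&\eta_6&\spt_2&\spt_3\\ \hline
5&k-1&k&k-1&\min(k-1,v)&v&v-1&v&v-1\\
7&u+1&u&u&v&u&u&v&v\\
11&k&k&k&&&&&
\end{array}
\]
\end{theorem}

\begin{proof}
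Note that $u\leq v\leq u+1\leq k$. Inserting \eqref{Ram} and Theorem \ref{thm-e} in \eqref{M4} and \eqref{M6}, we get the entries for $M_4$ and $M_6$ term by term. For $\ell=11$ this uses $\pi_{11}(11e_6)\geq4u+1\geq k$.

For $\ell\in\{5,7\}$ we have $\pi_\ell(N_2)\geq v$ by \eqref{Ram} and \eqref{spt}. So \eqref{N4} and \eqref{N6} give the entries for $N_4$ and $N_6$, and \eqref{sym} gives those for the symmetrized moments.

Subtraction now settles $\spt_2$ at $7$ and $\spt_3$ at $5$. For the last two entries, \eqref{N4} shows that $M_4-N_4$ involves $M_4$ only through $-\frac53M_4$, so $\pi_5(M_4-N_4)\geq v$. Likewise \eqref{N6} shows that $M_6-N_6$ involves $M_6$ only through $-\frac7{11}M_6$, so $\pi_7(M_6-N_6)\geq v$. We conclude by \eqref{sym}.
\end{proof}

\begin{rem}
The table agrees with the February 2019 arXiv version of \cite{WY} except in three places. For $k\geq2$, that version gives the exponent $v$ for $\eta_6$ at $5$ and $7$, and for $N_6$ (misprinted as $M_6$) at $7$. This exponent is too large.

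For $\ell=5$, take $k=2$ and $n=24$. From $p(24)=1575$ and $\spt(24)=6545$ we get $N_2(24)=62510$, which has $5$-adic order $1$. By \eqref{N4}--\eqref{sym}, $720\eta_6\equiv36n(3n+1)N_2\pmod{25}$. Hence $5\nmid\eta_6(24)$.

For $\ell=7$, take $k=3$ and $n=243$. The number $p(243)=133978259344888$ has $7$-adic order exactly $2$. Then \eqref{M6}, \eqref{N6} and \eqref{sym} show in turn that $M_6(243)$, $N_6(243)$ and $\eta_6(243)$ have order exactly $1$, whereas $v=2$.
\end{rem}

\section{Appendix: proof of Lemma \ref{lem-T}}

We check modularity on the two generators of $\SL(2,\Z)$, in the classical manner; compare \cite[Section 2]{AA} for integral weights. Put $w=2r-\frac12$ and $\zeta=e^{\pi i/4}$, and use principal branches. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Z)$ has $c>0$ and $a\equiv d\equiv0\pmod{24}$, the transformation law of $\eta$ \cite[Chapter 4, Theorem 2]{Knopp} reduces to
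\[
\eta(\gamma z)=\leg dc\zeta^{-c}(cz+d)^{1/2}\eta(z).
\]
Let $g=\sum\alpha(n)q^{n/24}\in\V$, let $c\in\{1,\ell,\ell^2\}$, and suppose that $576xy\equiv-1\pmod c$. Taking $a=24x$ and $d=-24y$, and replacing $z$ by $z+24y/c$, we obtain
\begin{equation}\label{law}
g\left(\frac{24x}c-\frac1{c^2z}\right)=\leg{-24y}c\zeta^c(cz)^w\,g\left(z+\frac{24y}c\right).
\end{equation}
The map $x\mapsto y$ permutes the units modulo $c$.

For a function $\phi$ on the upper half plane, put $\phi^*(\tau)=\zeta^{-1}\tau^{-w}\phi(-1/\tau)$. Equivalently, $(\eta\phi^*)(\tau)=\tau^{-2r}(\eta\phi)(-1/\tau)$, so $\phi^{**}=\phi$. The series $\eta\,Tg$ is a Laurent series in $q$, and it therefore suffices to show that $(Tg)^*=Tg$. Write
\[
\ell^2Ug=\sum_{x\bmod\ell^2}g\left(\frac{\tau+24x}{\ell^2}\right)=A+B,
\]
where $A$ collects the terms with $\ell\nmid x$ and $B$ those with $\ell\mid x$. By \eqref{law} with $c=\ell^2$ and $z=\tau/\ell^2$, the involution $*$ permutes the terms of $A$. Thus $A^*=A$. Next,
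\[
B(-1/\tau)=g\left(-\frac1{\ell^2\tau}\right)+\sum_{x=1}^{\ell-1}g\left(\frac{24x}\ell-\frac1{\ell^2\tau}\right),
\]
so \eqref{law} with $c=1$ and $c=\ell$ gives
\[
B^*=\ell^{2w}g(\ell^2\tau)+\zeta^{\ell-1}\ell^w\sum_{y=1}^{\ell-1}\leg{-24y}\ell g\left(\tau+\frac{24y}\ell\right).
\]
Gauss's evaluation of the quadratic Gauss sum can be written as
\[
\zeta^{\ell-1}\sum_{y=1}^{\ell-1}\leg y\ell e^{2\pi iny/\ell}=\leg{2n}\ell\sqrt\ell.
\]
Therefore
\[
B^*=\sum_n\left(\ell^{4r-1}\alpha(n/\ell^2)+\ell^{2r}\leg{-3n}\ell\alpha(n)\right)q^{n/24}=\ell^2s\,Xg.
\]
Hence $\ell^2Tg=A+B+B^*$, which is holomorphic on the upper half plane and is fixed by $*$. \qed

\end{document}
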